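\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\qed}{\hfill$\Box$}

\title{Quadratic Detectors via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski showed how to build tests by convex optimization from convex-concave bounds on moment-generating functions. The main technical result of their paper is such a bound for the pair $(\zeta,\zeta\zeta^T)$, where $\zeta$ is Gaussian with uncertain mean and covariance. It rests on a perturbation analysis of a log-determinant. We replace this analysis by adding independent noise to $\zeta$ and applying Jensen's inequality once. The shorter proof yields a stronger statement: the Frobenius-norm error term of the original bound can be deleted, together with the parameter which controls it.
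\end{abstract}

\section{Introduction}

This note concerns the paper \cite{JN}, which continues the work \cite{GJN} on tests designed by convex optimization. A {\sl detector} for two families $\cP_1,\cP_2$ of distributions is a function $\phi$ of the observation. It has {\sl risk} at most $\epsilon$ if
\begin{equation}\label{risk}
\bE_P\{\e^{-\phi}\}\le\epsilon\quad\forall P\in\cP_1,\qquad
\bE_P\{\e^{\phi}\}\le\epsilon\quad\forall P\in\cP_2 .
\end{equation}
No statement in \cite{JN} is labelled a theorem. Its construction of detectors has two parts:\footnote{Numbering and constants are those of arXiv:1604.02576. We do not revisit the applications given there to multiple testing and aggregation.}
\begin{itemize}
\item[A)] Convex-concave bounds on the moment-generating functions of the two families yield an affine detector, and a test with error probabilities at most $\epsilon^K$ after $K$ observations \cite[Propositions 3.1 and 3.2]{JN}.
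\item[B)] An explicit bound of this kind holds for $(\zeta,\zeta\zeta^T)$, where $\zeta\sim\cN(\theta,\Theta)$, the mean is uncertain, and $\Theta$ is dominated by a known matrix $\Theta_*$ \cite[Proposition 5.1]{JN}. Thus A) also yields quadratic detectors.
\end{itemize}
We prove both. Part A) is already immediate from the definitions, and we claim no novelty for it. Part B) has the longest proof in \cite{JN}, and it is the result whose proof we simplify.

The original argument for B) evaluates a Gaussian integral at the unknown covariance $\Theta$ and then passes to $\Theta_*$ term by term. One term is handled by monotonicity of the matrix inverse. The other, a log-determinant, requires the mean value theorem and a chain of spectral and Frobenius norm estimates. These leave an error term depending on a bound $\delta$ for $\|\Theta^{1/2}\Theta_*^{-1/2}-I\|$. Convexity is then checked by a Schur complement argument. Quadratic detectors were subsequently used in change detection \cite{Cao} and in estimation \cite{JN2}; see also the monograph \cite{Book}. The refinement of B) in \cite[Proposition 2.1]{JN2} still carries the error term, and we know of no earlier proof which avoids it.

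We pass to $\Theta_*$ before integrating, using the following observation:
\begin{quote}
{\sl Independent noise $\eta\sim\cN(0,\Theta_*-\Theta)$ raises the covariance of $\zeta$ to $\Theta_*$, while averaging over $\eta$ changes a quadratic function of $\zeta$ only by a constant.}
\end{quote}
Jensen's inequality then gives the bound with no error term. The bound is an affine function plus a maximum of averages of log-moment-generating functions, so its convexity is automatic.

The ingredients are classical. Comparing Gaussian laws by adding noise goes back at least to Anderson \cite{And}, and combining added noise with Jensen's inequality is a textbook device \cite[Lemma 6.1.2]{Ver}. The averaging identity is the degree two case of the rule for conditioning Wick products \cite{Jan}. Reading a positive semidefinite matrix as a matrix of second moments is standard in semidefinite relaxation. Our contribution is to notice that these facts give B) in a sharper form.

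Section \ref{setup} fixes the terminology, and section \ref{affine} proves A). Section \ref{quad} contains the comparison lemma, the strengthened form of B), and an example showing the gain. The appendix derives B) from the lemma and does the computation for the example.

\section{Setup}\label{setup}

We write $\bS^d$ for the symmetric $d\times d$ matrices and $\bS^d_+$ for the positive semidefinite ones. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Brackets $[X,Y]$ and $[X;Y]$ denote horizontal and vertical concatenation.

The following notions are from \cite{JN}. Let observations take values in a Euclidean space $\Omega$. A triple $(\cH,\cM,\Phi)$ is called {\sl regular data} if
\begin{itemize}
\item $\cH\subset\Omega$ is nonempty, closed and convex, and $\cH=-\cH$;
\item $\cM$ is a closed convex subset of a Euclidean space;
\item $\Phi(h;\mu):\cH\times\cM\to\bR$ is continuous, convex in $h$ and concave in $\mu$.
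\end{itemize}
For a distribution $P$ on $\Omega$, consider the inequality
\begin{equation}\label{mgf}
\ln\bE_{\omega\sim P}\{\e^{\langle h,\omega\rangle}\}\le\Phi(h;\mu).
\end{equation}
The {\sl regular family} $\cR[\cH,\cM,\Phi]$ consists of those $P$ for which every $h\in\cH$ satisfies (\ref{mgf}) with some $\mu\in\cM$. The {\sl simple family} $\cS[\cH,\cM,\Phi]$ is the subfamily for which one $\mu$ serves for all $h$.

\section{From moment bounds to tests}\label{affine}

Let $(\cH,\cM_\chi,\Phi_\chi)$, $\chi=1,2$, be regular data, and let $\cP_\chi=\cR[\cH,\cM_\chi,\Phi_\chi]$. We observe $\omega_1,\dots,\omega_K$, adapted to a filtration $(\mathcal{F}_t)$. Hypothesis $H_\chi$ states that, for each $t$, the conditional distribution of $\omega_t$ given $\mathcal{F}_{t-1}$ lies in $\cP_\chi$.

\begin{proposition}\label{propA}
Let $h\in\cH$ be such that $a_1=\sup_{\cM_1}\Phi_1(-h;\cdot)$ and $a_2=\sup_{\cM_2}\Phi_2(h;\cdot)$ are finite, and set
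$$
\phi(\omega)=\langle h,\omega\rangle+\half(a_1-a_2),\qquad
\epsilon=\e^{(a_1+a_2)/2},\qquad
\phi^{(K)}=\sum_{t=1}^K\phi(\omega_t).
$$
Then {\rm(\ref{risk})} holds. Moreover, $\bE\{\e^{-\phi^{(K)}}\}\le\epsilon^K$ under $H_1$, and $\bE\{\e^{\phi^{(K)}}\}\le\epsilon^K$ under $H_2$. The test which accepts $H_1$ if $\phi^{(K)}\ge0$, and $H_2$ otherwise, has both error probabilities at most $\epsilon^K$.
\end{proposition}
{\bf Proof.} By (\ref{mgf}), $\bE_P\{\e^{-\langle h,\omega\rangle}\}\le\e^{a_1}$ on $\cP_1$ and $\bE_P\{\e^{\langle h,\omega\rangle}\}\le\e^{a_2}$ on $\cP_2$, which is (\ref{risk}). Conditioning successively on $\mathcal{F}_{K-1},\dots,\mathcal{F}_0$ gives the bounds $\epsilon^K$, and Markov's inequality turns them into bounds on the error probabilities. \qed

\medskip
If $(h;\mu_1^*,\mu_2^*)$ is a saddle point of $\half[\Phi_1(-h;\mu_1)+\Phi_2(h;\mu_2)]$, the two suprema are attained at $\mu_1^*$ and $\mu_2^*$. For this $h$, Proposition \ref{propA} is exactly \cite[Propositions 3.1 and 3.2]{JN}.

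\section{Quadratic lifting of Gaussian observations}\label{quad}

\subsection{Situation}\label{situ}

As in \cite{JN}, the data are
\begin{itemize}
\item a nonempty bounded set $U\subset\bR^m$ and a $d\times(m+1)$ matrix $A$;
\item a nonempty convex compact set $\cU\subset\bS^d_+$ and a matrix $\Theta_*\succ0$ with $\Theta\preceq\Theta_*$ for all $\Theta\in\cU$;
\item a convex compact set $\cZ\subset\{Z\in\bS^{m+1}_+:Z_{m+1,m+1}=1\}$ which contains $Z(u):=[u;1][u;1]^T$ for every $u\in U$;
\item a number $\gamma\in(0,1)$.
\end{itemize}
Let $\cQ(U,\cU)$ be the family of distributions of $\omega=(\zeta,\zeta\zeta^T)$, where $\zeta\sim\cN(A[u;1],\Theta)$, $u\in U$ and $\Theta\in\cU$. We give $\Omega=\bR^d\times\bS^d$ the inner product $\langle(h,H),(z,W)\rangle=h^Tz+\half\Tr(HW)$. Then $\langle(h,H),\omega\rangle=q(\zeta)$, where
$$
q(z)=q_{h,H}(z):=h^Tz+\half z^THz .
$$

\subsection{Comparing covariances}

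\begin{lemma}\label{key}
If $0\preceq\Theta\preceq\Theta_*$, then for all $\theta,h\in\bR^d$ and $H\in\bS^d$,
$$
\ln\bE_{\zeta\sim\cN(\theta,\Theta)}\{\e^{q(\zeta)}\}\le
\half\Tr([\Theta-\Theta_*]H)+\ln\bE_{\xi\sim\cN(\theta,\Theta_*)}\{\e^{q(\xi)}\}.
$$
\end{lemma}
{\bf Proof.} Let $\eta\sim\cN(0,\Theta_*-\Theta)$ be independent of $\zeta$, so that $\zeta+\eta\sim\cN(\theta,\Theta_*)$. Since $q$ is quadratic and $\eta$ is centered, Jensen's inequality gives
$$
\exp\big\{q(\zeta)+\half\Tr([\Theta_*-\Theta]H)\big\}
=\exp\big\{\bE\{q(\zeta+\eta)\mid\zeta\}\big\}
\le\bE\{\e^{q(\zeta+\eta)}\mid\zeta\}.
$$
Take expectations and then logarithms. \qed

\medskip
Only convexity of the exponential was used. Thus $H$ may be indefinite and $\Theta$ may be singular.

\subsection{Main result}

Let $b$ be the last standard basis vector of $\bR^{m+1}$ and $B=[A;b^T]$. Set
$$
\cH_\gamma=\{(h,H)\in\bR^d\times\bS^d:\ -\gamma\Theta_*^{-1}\preceq H\preceq\gamma\Theta_*^{-1}\},
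$$
and for $(h,H)\in\cH_\gamma$ define
\begin{align*}
D(H)&=-\half\ln\Det\big(I-\Theta_*^{1/2}H\Theta_*^{1/2}\big),\\
Q(h,H)&=\begin{bmatrix}H&h\\ h^T&0\end{bmatrix}+[H,h]^T\big[\Theta_*^{-1}-H\big]^{-1}[H,h].
\end{align*}

\begin{proposition}\label{main}
In the situation of section \ref{situ}, let $\kappa\ge0$ and
\begin{equation}\label{Phi}
\begin{split}
\Phi_\kappa(h,H;\Theta)={}&D(H)+\half\Tr([\Theta-\Theta_*]H)+\half\max_{Z\in\cZ}\Tr\big(ZB^TQ(h,H)B\big)\\
&+\kappa\|\Theta_*^{1/2}H\Theta_*^{1/2}\|_F^2 .
\end{split}
\end{equation}
Then
\begin{itemize}
\item[\rm(i)] $\cQ(U,\cU)\subset\cS[\cH_\gamma,\cU,\Phi_\kappa]$. Specifically, for all $u\in U$, $\Theta\in\cU$ and $(h,H)\in\cH_\gamma$,
$$
\ln\bE_{\zeta\sim\cN(A[u;1],\Theta)}\{\e^{q(\zeta)}\}\le\Phi_\kappa(h,H;\Theta);
$$
\item[\rm(ii)] $(\cH_\gamma,\cU,\Phi_\kappa)$ is regular data;
\item[\rm(iii)] for every $\Theta\in\cU$, $\Phi_\kappa(h,H;\Theta)\to\infty$ as $(h,H)\to\infty$ in $\cH_\gamma$.
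\end{itemize}
\end{proposition}
The proof is in Appendix \ref{pmain}.

\paragraph{Relation to the original statement.} Proposition 5.1 of \cite{JN} is the case
$$
\kappa=\frac{\delta(2-\delta)}{2(1-\gamma)},\qquad
\text{where }\ \max_{\Theta\in\cU}\|\Theta^{1/2}\Theta_*^{-1/2}-I\|\le\delta\le2 .
$$
The proof in \cite{JN} actually arrives at $\delta(2+\delta)$ in place of the stated $\delta(2-\delta)$, and $\delta(2+\delta)$ is also the factor in \cite{JN2}. Proposition \ref{main} covers both values, and shows that one can always take $\kappa=0$.

\subsection{Illustration: testing the noise level}\label{illus}

Let $\sigma^2=1+s$ with $0<s\le2\gamma$, and consider the hypotheses
$$
H_1:\ \zeta\sim\cN(0,\Theta)\text{ with }0\preceq\Theta\preceq I,\qquad
H_2:\ \zeta\sim\cN(0,\sigma^2I).
$$
Take $A=0$, $U=\{0\}$ and $\cZ=\{Z(0)\}$. For $H_1$ use $\Theta_*=I$ and a coefficient $\kappa$. For $H_2$ use $\Theta_*=\sigma^2I$ and coefficient $0$. Let $\epsilon_\kappa$ be the best risk bound given by Proposition \ref{propA} on the common domain $\|H\|\le\gamma/\sigma^2$. We check in Appendix \ref{pillus} that
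\begin{equation}\label{ex}
\ln\frac1{\epsilon_0}=\frac d4\ln\Big(1+\frac{s^2}{4\sigma^2}\Big),\qquad
\ln\frac1{\epsilon_\kappa}\le\frac{ds^2}{16(\sigma^2+2\kappa)},
\end{equation}
and that no detector, quadratic or not, has risk below $\epsilon_0$.

For $H_1$ we must take $\delta\ge1$, so the coefficient proved in \cite{JN} exceeds $3/2$. By (\ref{ex}), as $s\to0$ the original bound needs asymptotically at least four times as many observations as the new one to certify a given error probability.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{main}}\label{pmain}

The last term in (\ref{Phi}) is nonnegative, continuous and convex, so it suffices to treat $\kappa=0$.

\paragraph{1$^0$.} For $(h,H)\in\cH_\gamma$, the matrix $S=[\Theta_*^{-1}-H]^{-1}$ is well defined, continuous in $H$, and satisfies $S\succeq\half\Theta_*$. Since $q(\theta+x)=q(\theta)+(H\theta+h)^Tx+\half x^THx$, completing the square in the Gaussian integral gives
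\begin{equation}\label{F}
\begin{split}
F(h,H;\theta)&:=\ln\bE_{\xi\sim\cN(\theta,\Theta_*)}\{\e^{q(\xi)}\}\\
&\phantom{:}=D(H)+q(\theta)+\half(H\theta+h)^TS(H\theta+h)\\
&\phantom{:}=D(H)+\half[\theta;1]^TQ(h,H)[\theta;1].
\end{split}
\end{equation}
For $\theta=A[u;1]$ we have $[\theta;1]=B[u;1]$, so the last term equals $\half\Tr(Z(u)B^TQ(h,H)B)$. As $Z(u)\in\cZ$ for $u\in U$, Lemma \ref{key} gives the inequality in (i).

\paragraph{2$^0$.} Every $Z=\begin{bmatrix}V&v\\ v^T&1\end{bmatrix}\in\cZ$ satisfies $V\succeq vv^T$, and thus equals $\bE\{Z(w)\}$ for $w\sim\cN(v,V-vv^T)$. Averaging (\ref{F}), we get
$$
G_Z(h,H):=\bE\{F(h,H;A[w;1])\}=D(H)+\half\Tr\big(ZB^TQ(h,H)B\big),
$$
and therefore
$$
\Phi_0(h,H;\Theta)=\half\Tr([\Theta-\Theta_*]H)+\max_{Z\in\cZ}G_Z(h,H).
$$
The function $F(\cdot;\theta)$ is a log-moment-generating function, hence convex by H\"older's inequality. So are the averages $G_Z$ and their maximum. The maximum is continuous, because $G_Z(h,H)$ is jointly continuous and $\cZ$ is compact. Finally, $\Phi_0$ is affine in $\Theta$, and $\cH_\gamma$ is closed, convex and symmetric. This proves (ii).

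\paragraph{3$^0$.} As in \cite{JN}, coercivity comes from the term quadratic in $h$. Fix $Z\in\cZ$ and $\Theta\in\cU$. By the middle line of (\ref{F}), $G_Z(h,H)$ is $\half h^TSh$ plus an affine function of $h$ whose coefficients are continuous in $H$. Since $H$ ranges over a compact set, there is a constant $C$ with
$$
\Phi_0(h,H;\Theta)\ge\tfrac14h^T\Theta_*h-C(1+\|h\|_2)\qquad\forall(h,H)\in\cH_\gamma .
$$
This proves (iii). \qed

\subsection{Computation for section \ref{illus}}\label{pillus}

Let $t_1,\dots,t_d$ be the eigenvalues of $-H$, and let $a_1,a_2$ be as in Proposition \ref{propA}. With $A=0$, the term involving $\cZ$ in (\ref{Phi}) is $\half h^TSh\ge0$. Choosing $\Theta=I$ in the supremum which defines $a_1$, we get
\begin{equation}\label{low}
a_1+a_2\ge\sum_{i=1}^d\Big[-\half\ln\big((1-t_i)(1+\sigma^2t_i)\big)+\kappa t_i^2\Big],
\end{equation}
with equality when $h=0$ and $H\preceq0$. By $\ln(1+x)\le x$, each summand is at least
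$$
-\half st_i+\half(\sigma^2+2\kappa)t_i^2\ge-\frac{s^2}{8(\sigma^2+2\kappa)}.
$$
This gives the inequality in (\ref{ex}).

For $\kappa=0$, take $h=0$ and $H=-\frac{s}{2\sigma^2}I$, which is feasible because $s\le2\gamma$. The equality case of (\ref{low}) gives $\epsilon=(2\sigma/(1+\sigma^2))^{d/2}$. This equals $\int\sqrt{p_1p_2}$, where $p_1,p_2$ are the densities of $\cN(0,I)$ and $\cN(0,\sigma^2I)$. By the Cauchy--Schwarz inequality, every detector $\phi$ has risk at least
$$
\Big(\int\e^{-\phi}p_1\int\e^{\phi}p_2\Big)^{1/2}\ge\int\sqrt{p_1p_2}.
$$
Hence $\epsilon_0=(2\sigma/(1+\sigma^2))^{d/2}$ is the least possible risk, and taking logarithms gives the equality in (\ref{ex}). \qed

\end{document}
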